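\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Int}[1]{{\textstyle\int_{#1}}}
\newcommand{\hit}{\leftharpoonup}

\begin{document}

\title[Subalgebras of quasi-Hopf algebras]{Antipodes and Frobenius extensions for subalgebras of quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

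\begin{abstract}
We prove that a finite-dimensional quasi-bialgebra $A$ has an antipode if and only if the trivial module is a composition factor of $V\ot A$ for every simple module $V$. More generally, rigidity of a finite ring category depends only on its Grothendieck ring. Consequently every finite-dimensional sub-quasi-bialgebra of a quasi-Hopf algebra has an antipode, which extends to the larger algebra. Over any commutative ring, a finite projective quasi-Hopf algebra is a Frobenius extension, up to an explicit automorphism and line bundle, of each of its pure finite projective sub-quasi-bialgebras. An example of dimension $384$ shows that this fails if the subalgebra may carry an unrelated associator.
\end{abstract}
\maketitle

In \cite[Theorem 3.4]{K}, Kadison proves that a finite projective quasi-Hopf algebra $H$ over a commutative ring is a $\beta$-Frobenius extension of a quasi-Hopf subalgebra $K$. The proof builds on the Hopf algebra case \cite{FMS}, the integral theory of \cite{HN,BC} and Schauenburg's freeness theorem \cite{S1}. The subalgebra may have its own associator, but three things are assumed: $K$ has an antipode, this antipode is the restriction of one on $H$, and the integrals of both algebras form free modules. Over a field, Shimizu \cite{Sh} has since treated tensor functors between finite tensor categories, where duals on both sides are again part of the hypothesis. For finite-dimensional Hopf algebras the first two assumptions are automatic by Nichols \cite{N}. For quasi-Hopf algebras, Schauenburg observed that a prescribed antipode need not preserve a sub-quasi-bialgebra. He proved that it does when a certain element of $H\ot H$, built from that antipode, already lies in $K\ot K$ \cite[Remark 2.2, Proposition 2.3]{S3}.

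In this paper we determine which of the three assumptions are needed. First, $K$ always has an antipode over a field or semilocal ring, and has one Zariski-locally in general. If $K$ and $H$ share their associator, this holds even for infinite-dimensional $H$, and the antipode extends to $H$ (Theorem~\ref{th-sub}). Second, for a shared associator the Frobenius extension theorem holds over every commutative ring with none of the three assumptions, once a line bundle of integrals is inserted. For unrelated associators we give a necessary and sufficient condition, which contains Kadison's theorem (Theorem~\ref{th-main}). Third, that condition can fail over $\CC$ (Theorem~\ref{th-384}), and a global antipode on $K$ can fail to exist over a Dedekind domain (Proposition~\ref{prop-global}). Along the way the freeness of integrals is also removed from the Hausser-Nill-Radford formula of \cite[Theorem 3.3]{K} (Corollary~\ref{cor-Radford}).

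The antipodes come from a criterion for rigidity that involves only composition factors (Theorem~\ref{th-rigid}). It shows in particular that a finite semisimple weakly rigid category is rigid. In the braided case this was a question of Bakalov and Kirillov, answered by Etingof and Penneys \cite{EP}; see McRae \cite{M} for non-semisimple pivotal braided categories. Those results allow infinitely many simple objects. Ours needs finiteness, but no braiding. Its proof maximizes a ratio of dimensions over the simple objects, an idea with precedents in the projectivity arguments of Etingof-Ostrik \cite{EO} and Skryabin \cite{Sk}. For a related exactness theorem inside a category already known to be rigid, see \cite{CST}.

\section{Preliminaries on quasi-bialgebras and duality}

Throughout, $k$ is a commutative ring, $\ot=\ot_k$ on modules, and $M^*=\Hom_k(M,k)$. A $k$-module or $k$-algebra is \textit{finite} if it is finitely generated and projective over $k$. The \textit{fibre} of $M$ at a maximal ideal $\mm$ is $\overline M=M/\mm M$. A map of finite modules that is bijective on the fibre at $\mm$ is bijective \textit{near} $\mm$, that is, after inverting some $s\notin\mm$. It is therefore bijective if it is so on all fibres.

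A \textit{quasi-bialgebra} \cite{D} is an algebra $A$ with algebra maps $\Delta(a)=a_{(1)}\ot a_{(2)}$ and $\eps:A\to k$ obeying the counit laws, and with a unit $\Phi\in A^{\ot3}$, such that $(\id\ot\eps\ot\id)(\Phi)=1\ot1$ and
\begin{gather}
(\id\ot\Delta)\Delta(a)\,\Phi=\Phi\,(\Delta\ot\id)\Delta(a),\label{eq-coass}\\
(1\ot\Phi)(\id\ot\Delta\ot\id)(\Phi)(\Phi\ot1)=(\id\ot\id\ot\Delta)(\Phi)(\Delta\ot\id\ot\id)(\Phi).\label{eq-pent}
\end{gather}
Then $\eps$ applied to any leg of $\Phi$ gives $1\ot1$. Write $\Phi=\Phi^1\ot\Phi^2\ot\Phi^3$ and $\Phi^{-1}=\phi^1\ot\phi^2\ot\phi^3$. An \textit{antipode} is an anti-automorphism $S$ together with $\alpha,\beta\in A$ satisfying
\begin{gather}
S(a_{(1)})\alpha a_{(2)}=\eps(a)\alpha,\qquad a_{(1)}\beta S(a_{(2)})=\eps(a)\beta,\label{eq-S1}\\
\Phi^1\beta S(\Phi^2)\alpha\Phi^3=1,\qquad S(\phi^1)\alpha\phi^2\beta S(\phi^3)=1.\label{eq-S2}
\end{gather}
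We call $A$ \textit{quasi-Hopf} if it has an antipode, and \textit{locally quasi-Hopf} if it has one near each $\mm$. For a unit $u$, the triple $(uS(-)u^{-1},u\alpha,\beta u^{-1})$ is again an antipode. A \textit{twist} is a unit $\cF\in A\ot A$ with $(\eps\ot\id)\cF=(\id\ot\eps)\cF=1$. It turns a quasi-Hopf algebra $A$ into a quasi-Hopf algebra $A^{\cF}$ with coproduct $\cF\Delta(-)\cF^{-1}$ \cite{D}.

The left $A$-modules form a monoidal category, and so do the right ones. A \textit{lattice} is a left $A$-module that is finite over $k$. A \textit{left dual} of an object $X$ of a monoidal category is an object $X^\vee$ with maps $\ev:X^\vee\ot X\to\one$ and $\coev:\one\to X\ot X^\vee$ satisfying the two zigzag identities. It yields natural bijections
\begin{equation}\label{eq-adj}
\Hom(M\ot X,N)\cong\Hom(M,N\ot X^\vee).
\end{equation}
Right duals are left duals for the reversed tensor product, and the category is \textit{rigid} if every object has both. Given an antipode, a lattice $X$ has left dual $X^*$ with action $(af)(x)=f(S(a)x)$.

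Certain adjoints exist without any antipode. For a lattice $X$, regard $X^*$ as a right module by $(fa)(x)=f(ax)$. Make $X^*\ot A$ a bimodule by $a(f\ot b)c=fc_{(1)}\ot abc_{(2)}$. Since $\Hom_A(X^*\ot A,N)\cong X\ot N$ as left modules, the functor
\begin{equation}\label{eq-LX}
L_X=(X^*\ot A)\ot_A-
\end{equation}
is left adjoint to $X\ot-$. This adjunction commutes with change of ground ring. Symmetrically, $(A\ot X^*)\ot_A-$ is left adjoint to $-\ot X$. The next lemma is the categorical form of an isomorphism of Drinfel'd; cf.\ \cite[Appendix]{S3}.

\begin{lemma}\label{lem-can}
Suppose the lattice $Y$ has a left dual lattice $Y^\vee$. Give $A\ot Y$ the diagonal left action and the right action on the factor $A$. Then
$$A\ot Y\cong A\ot(Y^\vee)^*$$
as bimodules, naturally in $Y$, where the right-hand side has the left action on $A$ and the diagonal right action. In particular, over a field $A\ot Y$ is a free left module.
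\end{lemma}
\begin{proof}
Both $-\ot Y$ and $(A\ot(Y^\vee)^*)\ot_A-$ are left adjoint to $-\ot Y^\vee$, by adjunctions natural in $Y$. Evaluate the resulting isomorphism of functors at $A$.
\end{proof}

\section{Composition factors and antipodes}

By a \textit{finite ring category} over a field we mean a monoidal category that is linearly equivalent to the finite-dimensional modules over a finite-dimensional algebra, has a bilinear tensor product exact in each variable, and has a simple unit $\one$. The finite-dimensional modules over a finite-dimensional quasi-bialgebra are an example.

\begin{theorem}\label{th-rigid}
A finite ring category $\cC$ is rigid if and only if
\begin{itemize}
\item[(T)] for each simple $V$ there is an object $W$ such that $\one$ is a composition factor of $V\ot W$.
\end{itemize}
\end{theorem}

Necessity is clear, since $\coev:\one\to V\ot V^\vee$ is nonzero. For sufficiency we need two lemmas, in both of which (T) is assumed. Functions on objects are real-valued, constant on isomorphism classes and zero on $0$. ``Additive'' and ``subadditive'' refer to short exact sequences. The first lemma is the usual construction of Frobenius-Perron dimension \cite[Section 3.3]{EGNO}.

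\begin{lemma}\label{lem-FP}
There is a unique additive function $d$ that is positive on nonzero objects and satisfies $d(X\ot M)=d(X)d(M)$. Moreover, let $Y$ have every simple object as a composition factor. If $f\geq0$ is additive and $f(M\ot Y)=rf(M)$ for a constant $r$ and all $M$, then $f=f(\one)d$.
\end{lemma}
\begin{proof}
For such a $Y$, the matrix of multiplicities $[V\ot Y:U]$, indexed by the simple objects, is irreducible: $\one$ occurs in each $V\ot Y$, and each $U$ occurs in $\one\ot Y$. By the Perron-Frobenius theorem it has a positive eigenvector, of which all nonnegative eigenvectors are multiples. Fix one $Y$ and let $d$ be this eigenvector, extended additively and normalized by $d(\one)=1$. The function $M\mapsto d(X\ot M)$ solves the same eigenvalue equation, so it equals $d(X)d$. Thus $d$ is multiplicative. It is then a positive eigenvector for every $Y$, which gives the remaining assertions.
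\end{proof}

\begin{lemma}[A maximum principle]\label{lem-max}
Let $f$ be subadditive, and suppose $f(M\ot Y)\geq f(M)d(Y)$ for all $M,Y$. Then $f=f(\one)d$.
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $f/d$ on the simple objects, attained at $V$. By subadditivity $f\leq md$ everywhere. Choose $W$ as in (T). Using a composition series of $V\ot W$ and treating one factor $\one$ separately, we get
$$m\,d(V)d(W)\leq f(V\ot W)\leq f(\one)+m\big(d(V)d(W)-1\big).$$
So $f(\one)\geq m$. Hence $m\,d(Y)\leq f(\one)d(Y)\leq f(\one\ot Y)\leq m\,d(Y)$ for all $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rigid}]
Assume (T), and suppress associativity and unit constraints. Fix $X$. The functor $X\ot-$ is linear and exact on a finite category, so it has a left adjoint $L$, which is right exact. Let $\eta_M:M\to X\ot LM$ be the unit. Define natural maps
$$c_{M,Y}:L(M\ot Y)\to LM\ot Y\quad\text{by}\quad(X\ot c_{M,Y})\,\eta_{M\ot Y}=\eta_M\ot Y.$$
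This equation determines $c_{M,Y}$ uniquely, whence
\begin{equation}\label{eq-cocycle}
c_{M,\one}=\id,\qquad c_{M,Y\ot Z}=(c_{M,Y}\ot Z)\,c_{M\ot Y,Z}.
\end{equation}

Fix $M$ and put $Q(Y)=\coker c_{M,Y}$. As the cokernel of a map of right exact functors, $Q$ is right exact, so $f(Y)=d(Q(Y))$ is subadditive. By (\ref{eq-cocycle}), $Q(Y\ot Z)$ maps onto $\coker(c_{M,Y}\ot Z)=Q(Y)\ot Z$. Thus $f(Y\ot Z)\geq f(Y)d(Z)$. Since $f(\one)=0$, Lemma~\ref{lem-max} gives $f=0$. So every $c_{M,Y}$ is an epimorphism.

It follows that the subadditive function $g(M)=d(LM)$ satisfies $g(M\ot Y)\geq g(M)d(Y)$. A second application of Lemma~\ref{lem-max} gives $d(LY)=d(L\one)d(Y)$. The epimorphism $c_{\one,Y}:LY\to L\one\ot Y$ is therefore an isomorphism.

Set $X^\vee=L\one$ and $\coev=\eta_\one$. We have shown that
$$\Hom(X^\vee\ot Y,Z)\to\Hom(Y,X\ot Z),\qquad h\mapsto(X\ot h)(\coev\ot Y),$$
is bijective for all $Y,Z$. Let $\ev$ be the preimage of $\id_X$ for $Y=X$, $Z=\one$. This is one zigzag identity. It implies that $(\ev\ot X^\vee)(X^\vee\ot\coev)$ and $\id_{X^\vee}$ have the same image $\coev$ for $Y=\one$, $Z=X^\vee$, which gives the other. So all left duals exist.

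Finally, $\ev:V^\vee\ot V\to\one$ is nonzero for simple $V$. Hence (T) holds for the reversed tensor product, and right duals exist too.
\end{proof}

\begin{cor}
A finite semisimple linear monoidal category with simple unit is rigid if each simple $V$ admits a $W$ with $\Hom(\one,V\ot W)\neq0$. In particular, it is rigid if it is weakly rigid, or if its Grothendieck ring is a fusion ring.
\end{cor}

Finiteness cannot be omitted, since categories of crystals are weakly rigid but not rigid \cite[Proposition 2F.6]{AHT}.

\subsection{Antipodes over a commutative ring}
Over a field, the passage from rigidity to an antipode is due to Schauenburg \cite[Theorem 3.1]{S2}. We use his module $T$ below. Over a ring one must also show that duals lift from the fibres.

\begin{theorem}\label{th-antipode}
A finite quasi-bialgebra $A$ is locally quasi-Hopf if and only if, for each fibre $\overline A$ and each simple $\overline A$-module $V$, the trivial module is a composition factor of $V\ot\overline A$. In that case the category of lattices is rigid, and $A$ is quasi-Hopf if $k$ is semilocal.
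\end{theorem}

Note that the condition makes no mention of $\Phi$.

\begin{proof}
The condition is (T) for the fibres, so it is necessary. Assume that it holds.

\textit{Duals.} Let $X$ be a lattice, and define $c_Y:L_XY\to L_Xk\ot Y$ from (\ref{eq-LX}) as in the preceding proof. On each fibre these maps are isomorphisms for all finite-dimensional modules. So $L_{\overline X}$ is exact, and the right module $X^*\ot A$ has projective fibres. By Lemma~\ref{lem-proj} below it is projective. Hence $L_X$ takes lattices to lattices. For a lattice $Y$, then, $c_Y$ is a fibrewise bijective map of finite modules, and so is bijective. As before, $X^\vee=L_Xk$ is a left dual of $X$. The fibres of $A^{\rm cop}$ satisfy (T) by Theorem~\ref{th-rigid}, so right duals exist as well.

\textit{The module $T$.} Let $T=(A\ot A)\ot_Ak$, where $A$ acts on the right of $A\ot A$ through $\Delta$. This is a left $A\ot A$-module, which we view as an $A$-module through the first factor. Then $X^\vee=X^*\ot_AT$, with $A$ acting through the second factor. Taking $X^*=A$ shows that $T$ is finite. In terms of dual bases, $\coev(1)=\sum_ix_i\ot(x^i\ot[1\ot1])$, so the dual of a morphism $g$ is $g^*\ot_AT$.

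On a fibre, duality is an anti-equivalence reversing tensor products. Thus $X\mapsto\dim X^\vee$ is additive, positive and multiplicative, and Lemma~\ref{lem-FP} gives
\begin{equation}\label{eq-dim}
\dim X^\vee=\dim X.
\end{equation}
The functor $-\ot_{\overline A}\overline T$ is therefore exact and preserves dimensions. So $\overline T$ is projective, and testing on simple right modules shows that $\overline T\cong\overline A$. Lift a free generator to $t\in T$. Then $a\mapsto(a\ot1)t$ is bijective near $\mm$. If $k$ is semilocal, the Chinese remainder theorem provides one $t$ for all $\mm$, and the map is bijective. It remains to construct an antipode over a localization of $k$ where $t$ freely generates $T$.

\textit{The antipode.} Define an anti-homomorphism $S$ by $(1\ot a)t=(S(a)\ot1)t$. Through $f\mapsto f\ot t$, the dual of the regular module becomes $A^*$ with $(af)(x)=f(S(a)x)$, and the duals of the right multiplications become their transposes. Compatibility of $\ev$ with right multiplications forces $\ev(f\ot x)=f(\alpha x)$ for some $\alpha\in A$. Likewise $\coev(1)\in A\ot A^*=\End_k(A)$ commutes with right multiplications, so it is left multiplication by some $\beta$. The $A$-linearity of $\ev$ and $\coev$ now reads as (\ref{eq-S1}), and the zigzag identities read as (\ref{eq-S2}). In finite dimension over a field these equations make $S$ bijective \cite{BC}. So $S$ is bijective on every fibre, hence bijective.
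\end{proof}

\begin{lemma}\label{lem-proj}
Let $A$ be a finite algebra and $M$ an $A$-module that is finite over $k$. If each fibre $\overline M$ is projective over $\overline A$, then $M$ is projective over $A$.
\end{lemma}
\begin{proof}
Take an exact sequence $0\to R\to A^n\to M\to0$. It splits over $k$, so $R$ is finite and the sequence stays exact on fibres. A retraction $\overline A^n\to\overline R$ lifts to an $A$-linear map $A^n\to R$. Its restriction to $R$ is the identity on the fibre, so is bijective near $\mm$. The sequence thus splits locally. As $M$ is finitely presented, it splits.
\end{proof}

\section{Frobenius coordinates with values in the integrals}

In this section $A$ is finite and locally quasi-Hopf, and $\Int A=\Hom_A(k,A)$ is its right ideal of left integrals. We allow the Frobenius homomorphism to take values in $\Int A$, as Kadison and Stolin do for Hopf algebras \cite{KS}. Over a field the results of this section are known \cite{HN,BC,ENO}.

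The characters $A\to k$ form a monoid under $\chi*\chi'=(\chi\ot\chi')\Delta$. It is a group: locally $\chi\circ S$ is inverse to $\chi$ by (\ref{eq-S1}) and (\ref{eq-S2}), and local inverses glue by uniqueness. Put $a\hit\chi=\chi(a_{(1)})a_{(2)}$. By (\ref{eq-coass}), $(a\hit\chi)\hit\chi'$ is the conjugate of $a\hit(\chi*\chi')$ by the unit $(\chi\ot\chi'\ot\id)(\Phi)$. Hence $a\mapsto a\hit\chi$ is an algebra automorphism.

\begin{prop}\label{prop-Frob}
The $k$-module $\Int A$ is invertible. For lattices $X$ there is a natural isomorphism of right $A$-modules
\begin{equation}\label{eq-Frob}
\Hom_A(X,A)\cong\Int A\ot(X^{\vee\vee})^*,
\end{equation}
with the diagonal action on the right-hand side.
\end{prop}
\begin{proof}
By (\ref{eq-adj}) and Lemma~\ref{lem-can},
$$\Hom_A(X,A)\cong\Hom_A(k,A\ot X^\vee)\cong\Hom_A\big(k,A\ot(X^{\vee\vee})^*\big).$$
The last module is $\Int A\ot(X^{\vee\vee})^*$, because $(X^{\vee\vee})^*$ is finite and carries no left action. For $X=A$ we obtain $A\cong\Int A\ot Q$, where $Q$ is finite and, by (\ref{eq-dim}), has the same positive local ranks as $A$. Since $k$ is a direct summand of $Q\ot Q^*$, the module $\Int A$ is a direct summand of $A\ot Q^*$. So it is finite, of rank one.
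\end{proof}

Thus $A$ acts on the right of $\Int A$ by a character $\mu=\mu_A$. Write $M_\sigma$ for a module whose right action is pulled back along an algebra map $\sigma$. If $A$ has an antipode, then $X^{\vee\vee}$ is $X$ with $a$ acting as $S^2(a)$. With $\Int A$ now regarded merely as a $k$-module, (\ref{eq-Frob}) becomes
\begin{equation}\label{eq-nu}
\Hom_A(X,A)\cong\Int A\ot(X^*)_{\nu_A},\qquad\nu_A(a)=S^2(a\hit\mu_A).
\end{equation}
Kadison's pre-Radford argument \cite[Lemma 3.1]{K} now applies without a free generator of $\Int A$.

\begin{cor}\label{cor-Radford}
Let $A$ be a finite quasi-Hopf algebra over any commutative ring, and put $S_\mu(a)=S(a)\hit\mu$. Then $S^2\circ S_\mu^2$ is an inner automorphism.
\end{cor}
\begin{proof}
For $X=A$, (\ref{eq-nu}) is an isomorphism of bimodules. Let $\lambda:A\to\Int A$ be the image of $1$, and write $\nu=\nu_A$. Then $\lambda(xa)=\lambda(\nu(a)x)$, and both $b\mapsto\lambda(-\,b)$ and $b\mapsto\lambda(b\,-)$ are bijections $A\to\Hom_k(A,\Int A)$. The same bijectivity holds for $\lambda\circ S$, so $\lambda\circ S=\lambda(u\,-)$ for a unit $u$. With $\rho=S^{-1}\nu S$,
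$$\lambda(uax)=\lambda(S(x)S(a))=\lambda\big(S(x\rho(a))\big)=\lambda(ux\rho(a))=\lambda(\nu\rho(a)ux).$$
Hence $\nu\rho(a)=uau^{-1}$. Substituting the formula for $\nu$ gives $\nu\rho=S^2S_\mu^2$.
\end{proof}

\section{Subalgebras and Frobenius extensions}

\begin{definition}
A {\em pair} $K\subseteq H$ consists of a quasi-Hopf algebra $H$ and a finite subalgebra $K$, pure as a $k$-submodule, such that $\Delta(K)\subseteq K\ot K$ and $(K,\Delta,\eps,\Phi_K)$ is a quasi-bialgebra for some $\Phi_K$. The pair is {\em strict} if $\Phi_K=\Phi_H$.
\end{definition}

For finite $H$ this is Kadison's notion of subalgebra with all conditions on antipodes of $K$ deleted. The strict pairs are the inclusions of pure finite sub-quasi-bialgebras.

\begin{theorem}\label{th-sub}
Let $K\subseteq H$ be a pair, and suppose that $H$ is finite or that the pair is strict. Then $K$ is locally quasi-Hopf, and it is quasi-Hopf if $k$ is semilocal. In a strict pair, every antipode $(S',\alpha',\beta')$ of $K$ extends to an antipode of $H$.
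\end{theorem}
\begin{proof}
By purity and Theorem~\ref{th-antipode}, the first assertion reduces to proving (T) for $K$ over a field. Call a simple $K$-module \textit{good} if it satisfies the condition in (T), and \textit{bad} otherwise. The trivial module is good. If $V$ is bad, then by associativity all composition factors of any $V\ot W$ are bad. Let $g(M)$ be the sum of the dimensions of the good composition factors of $M$, counted with multiplicity.

Suppose that a bad module exists. Let $Y$ be a faithful finite-dimensional $K$-module, so that every simple module occurs in $Y$. For good $V$, the trivial module occurs in $V\ot Y$, and so a bad module occurs in $V\ot Y\ot Y$. Hence there is $0\leq q<1$ with $g(M\ot Y\ot Y)\leq q\,g(M)(\dim Y)^2$ for all simple $M$, and therefore for all $M$. It follows that
\begin{equation}\label{eq-decay}
g(Y^{\ot2n})/\dim Y^{\ot2n}\leq q^n\longrightarrow0.
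\end{equation}

If $H$ is finite, take $Y=H$. By Lemma~\ref{lem-can}, $H^{\ot2n}$ is a free $H$-module for $n\geq 1$. The ratio in (\ref{eq-decay}) is then the positive constant $g(H)/\dim H$, a contradiction.

If the pair is strict, let $V$ be the direct sum of the bad modules and let $I\subseteq K$ be the annihilator of $V\ot K$. Every $W$ is a quotient of a free module, so $I$ kills every $V\ot W$. In particular it kills $V$ and $(V\ot K)\ot K$. The latter means that $\Delta(I)\subseteq I\ot K$. Also $\eps(I)\neq0$, since otherwise the trivial module would occur in the faithful $K/I$-module $V\ot K$. Choose $a\in I$ with $\eps(a)=1$. Applying $S^{-1}$ to (\ref{eq-S1}) and (\ref{eq-S2}) in $H$ gives
$$S^{-1}(\alpha)=S^{-1}(a_{(2)})S^{-1}(\alpha)a_{(1)}\in HI,\qquad
1=\phi^3S^{-1}(\phi^2\beta)S^{-1}(\alpha)\phi^1\in HIK=HI.$$
So no nonzero vector of an $H$-module is killed by $I$. Consequently the socle of the $K$-module $K^{\ot2n}\subseteq H^{\ot2n}$ is a sum of good modules. A finite-dimensional module embeds in the injective hull of its socle, and an indecomposable injective has dimension at most $\dim K$. Thus for $Y=K$ the ratio in (\ref{eq-decay}) is at least $1/\dim K$, again a contradiction.

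For the last assertion we follow Drinfel'd's uniqueness argument \cite{D}. Put
$$u=S'(\phi^1)\alpha'\phi^2\beta S(\phi^3),\qquad v=S(\phi^1)\alpha\phi^2\beta'S'(\phi^3).$$
For $a\in K$, apply $x\ot y\ot z\mapsto S'(x)\alpha'y\beta S(z)$ to $(\Delta\ot\id)\Delta(a)\Phi^{-1}=\Phi^{-1}(\id\ot\Delta)\Delta(a)$. This gives $uS(a)=S'(a)u$. Abbreviate (\ref{eq-pent}) as $P_1P_2P_3=P_4P_5$, an equation in $K^{\ot4}$. Applying
\begin{align*}
x\ot y\ot z\ot w&\mapsto S'(x)\alpha'y\beta S(z)\alpha w&&\text{to}\quad P_5P_3^{-1}P_2^{-1}=P_4^{-1}P_1,\\
x\ot y\ot z\ot w&\mapsto x\beta'S'(y)\alpha'z\beta S(w)&&\text{to}\quad P_2^{-1}P_1^{-1}P_4=P_3P_5^{-1}
\end{align*}
gives $u\alpha=\alpha'$ and $\beta'u=\beta$, because $P_2,P_4,P_5$ drop out by (\ref{eq-S1}). Then $uv=1$ by (\ref{eq-S2}) for $K$, and $vu=1$ by symmetry. So $(uS(-)u^{-1},u\alpha,\beta u^{-1})$ is the required extension.
\end{proof}

Let $\theta$ be an automorphism of the algebra $K$ and $L$ an invertible $k$-module. We call $K\subseteq H$ a \textit{$(\theta,L)$-Frobenius extension} if $H$ is a finitely generated projective left $K$-module and
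$$\Hom_K({}_KH,{}_KK)\cong L\ot H_\theta\quad\text{as $H$-$K$-bimodules.}$$
For $L\cong k$ this is a $\beta$-Frobenius extension in the sense of \cite{K}, with $\beta=\theta$. The right-handed formulation used there is obtained by dualizing over $K$.

\begin{theorem}\label{th-main}
Let $K\subseteq H$ be a pair over any commutative ring, with $H$ finite. Put $L=\Int K\ot(\Int H)^*$.
\begin{enumerate}
\item As a left or right $K$-module, $H$ is finitely generated projective, and free near each $\mm$.
\item If the pair is strict, it is a $(\theta,L)$-Frobenius extension with
$$\theta(a)=a\hit(\mu_K*\mu_H^{-1}|_K).$$
\item Suppose that $K$ has an antipode, as it does when $k$ is semilocal. The pair is $(\theta,L)$-Frobenius for some $\theta$ if and only if $S_H^2(K)$ is conjugate to $K$ by a unit of $H$. If $S_H^2(K)=K$, one may take the relative Nakayama automorphism $\theta=\nu_H^{-1}\nu_K$.
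\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th-sub}, Section 3 applies to $K$ as well as to $H$.

(1) Let $k$ be a field first. Now that $K$ has an antipode this is the freeness theorem of \cite{S1,EO}, and we include a short proof. By (\ref{eq-nu}), $K$ is self-injective, so it is a direct summand of ${}_KH$. Write $H=P\oplus M$, where $P\neq0$ is projective and $M$ has no nonzero projective summand. Let $n=\dim H$. We have $H\ot H\cong H^n$, and by rigidity a tensor product with a projective factor is projective. By Krull-Schmidt, $M^n$ is a summand of $M\ot M$. As $\dim M<n$, we get $M=0$.

Thus $f(U)=\dim\Hom_K(H,U)$ is additive. Let $H^\vee$ be the dual of $H$ as a $K$-module; every simple module occurs in it. By (\ref{eq-adj}), $f(U\ot H^\vee)=nf(U)$. Lemma~\ref{lem-FP} gives $f(U)=f(k)\dim U$, so $H\cong K^{f(k)}$.

For general $k$, a lift of a basis of the fibre is a basis near $\mm$, and Lemma~\ref{lem-proj} gives projectivity. For right modules, use the opposite algebras.

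(2) Restriction to $K$ is a monoidal functor. So for an $H$-lattice $X$, the double duals $X^{\vee\vee}$ over $H$ and over $K$ agree, naturally in $X$. Let $K$ act on the right of $L$ by the character $\mu_K*\mu_H^{-1}|_K$, so that $L\ot\Int H\cong\Int K$ as right $K$-modules. Using (\ref{eq-Frob}) for $K$, the associator of right $K$-modules, and (\ref{eq-Frob}) for $H$, we get
$$\Hom_K(X,K)\cong\big(L\ot\Int H\big)\ot(X^{\vee\vee})^*\cong L\ot\big(\Int H\ot(X^{\vee\vee})^*\big)\cong L\ot\Hom_H(X,H).$$
These are natural isomorphisms of right $K$-modules. For $X=H$, naturality makes the composite left $H$-linear, and the last term is $L\ot H_\theta$.

(3) Equation (\ref{eq-nu}) with $X=H$ gives bimodule isomorphisms
$$\Hom_K(H,K)\cong\Int K\ot(H^*)_{\nu_K},\qquad H\cong\Int H\ot(H^*)_{\nu_H}.$$
So $\Hom_K(H,K)\cong L\ot H_\sigma$ for the embedding $\sigma=\nu_H^{-1}\nu_K:K\to H$. A bimodule isomorphism $L\ot H_\sigma\to L\ot H_\theta$ is the same as right multiplication by a unit $u\in H$ with $\sigma(a)u=u\theta(a)$. Hence a suitable $\theta$ exists exactly when $\nu_H^{-1}(K)$, or equivalently $\nu_H(K)$, is conjugate to $K$. Finally $K\hit\mu_H=K$, so $\nu_H(K)=S_H^2(K)$.
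\end{proof}

Kadison's theorem is the case of (3) in which $S_H(K)=K$ and both modules of integrals are free.

\section{Examples showing that the hypotheses are needed}

In view of Theorem~\ref{th-main}(1), one might expect every pair with $H$ finite to be a Frobenius extension up to an automorphism. This is false.

\begin{theorem}\label{th-384}
There is a pair $K\subseteq H$ over $\CC$, with $K$ Sweedler's four-dimensional Hopf algebra and $\dim H=384$, which is not a $(\theta,\CC)$-Frobenius extension for any automorphism $\theta$ of $K$.
\end{theorem}
\begin{proof}
\textit{A Hopf algebra $B$.} Let $a,b,c$ generate the factors of $G=\mathbb Z/4\times\mathbb Z/2\times\mathbb Z/3$, and put $h=a^2b$. Let $B$ be generated by $\CC G$ and $x_1,x_2,x_3$, with $c$ central and
\begin{gather*}
ax_1=ix_1a,\quad ax_2=x_2a,\quad ax_3=-x_3a,\\
bx_1=x_1b,\quad bx_2=-x_2b,\quad bx_3=-x_3b,\\
x_1x_2=x_2x_1,\quad x_1x_3=-x_3x_1,\quad x_2x_3=-x_3x_2,\\
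x_1^4=1-c,\qquad x_2^2=x_3^2=1-c^2.
\end{gather*}
The elements of $G$ are grouplike, and $\Delta(x_j)=x_j\ot1+g_j\ot x_j$ with $(g_1,g_2,g_3)=(ac,bc,hc)$. This is a lifting of a quantum linear space. By \cite[Section 5]{AS} it is a Hopf algebra with basis $gx_1^{n_1}x_2^{n_2}x_3^{n_3}$, where $g\in G$, $0\leq n_1\leq3$ and $0\leq n_2,n_3\leq1$. So $\dim B=384$. The element $h$ anticommutes with each $x_j$, and $z=hx_1^2x_2x_3$ is central. The Hopf automorphism $S^2$ fixes $G$ and multiplies $x_1,x_2,x_3$ by $-i,-1,-1$. Hence $S^2(z)=-z$.

Write $B=B_0\times B_1\times B_2$, with $c=e^{2\pi is/3}$ in $B_s$. The factor $B_0$ is a quotient Hopf algebra, and its simple modules are the characters $\psi$ of $\langle a,b\rangle$. For $s=1,2$ the $x_j$ are invertible in $B_s$. So $B_s$ is a twisted group algebra of an abelian group of order $128$. It is semisimple, and its centre is spanned by monomials. A monomial commutes with $a$ and $b$ only if $(n_1,n_2,n_3)$ is $(0,0,0)$ or $(2,1,1)$, and only the identity of $\langle a,b\rangle$ commutes with both $x_1$ and $x_2$. The centre is therefore spanned by $1$ and $z$.

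Thus $B_s$ has two simple modules $X_s^\pm$. They are interchanged by $S^2$, have dimension $8$, and are distinguished by the opposite scalars through which $z$ acts. Tensoring by $\psi$ on either side multiplies this scalar by $\psi(h)$, since $g_1^2g_2g_3=c$. So
\begin{equation}\label{eq-psi}
\psi\ot X_s^\pm\cong X_s^{\pm\psi(h)}\cong X_s^\pm\ot\psi.
\end{equation}

\textit{An embedding of $K$.} Present $K$ by $\gamma^2=1$, $y^2=0$, $\gamma y=-y\gamma$, with $\gamma$ grouplike and $\Delta(y)=y\ot1+\gamma\ot y$. Let $\CC_\pm$ be its simple modules, on which $\gamma=\pm1$. Their projective covers $P_\pm$ are two-dimensional with socle $\CC_\mp$. Tensoring by $\CC_-$ on either side interchanges $P_+$ and $P_-$. The tensor product of any two of the $P_\pm$ is $P_+\oplus P_-\cong K$.

Define an injective algebra map $\iota:K\to B$ blockwise. Its component in $B_0$ is the Hopf map $\gamma\mapsto h$, $y\mapsto x_3$. Its component in $\End(X_s^\pm)$ is any representation isomorphic to $P_\pm^{\oplus4}$.

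Let $U,U'$ be simple $B$-modules, not both one-dimensional. We claim that $\iota^*(U\ot U')$ and $\iota^*U\ot\iota^*U'$ are isomorphic projective $K$-modules. If one of $U,U'$ is a character, this follows from (\ref{eq-psi}). Otherwise they belong to $B_s$ and $B_{s'}$ with $s,s'\in\{1,2\}$. Then $\iota^*U\ot\iota^*U'$ is free, and we must show that $\iota^*(U\ot U')$ is free.

If $s=s'$, then $U\ot U'$ is a $B_{3-s}$-module. Choose $\psi$ with $\psi(h)=-1$. The pullback of $U\ot U'$ along $S^2$ is isomorphic to $(U\ot\psi)\ot(\psi^{-1}\ot U')\cong U\ot U'$. So $X_{3-s}^+$ and $X_{3-s}^-$ occur equally often, and the restriction is free.

If $s\neq s'$, then $U\ot U'$ is a projective $B_0$-module. The indecomposable projectives are the $B_0e_\psi$, with $e_\psi$ the primitive idempotents of $\CC\langle a,b\rangle$. Over $K$, the module $B_0e_\psi$ is the direct sum of the eight modules $Kx_1^mx_2^ne_\psi\cong P_{(-1)^{m+n}\psi(h)}$. Four have each sign, so it is free. This proves the claim.

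\textit{A twist.} The algebra maps $\Delta\iota$ and $(\iota\ot\iota)\Delta$ from $K$ to $B\ot B$ agree in the factor $B_0\ot B_0$. Let $D$ be the complementary factor and $R$ its radical. The two maps make $D$ into $K$-$D$-bimodules $M$ and $M'$. By the claim, a simple left $D$-module $W$ pulls back along both maps to the same projective $K$-module $W_K$, up to isomorphism. Let $Q_W$ be the projective cover of the right $D$-module $W^*$. Then $Q=\bigoplus_WW_K\ot Q_W$ is a projective bimodule, and
$$M/MR\cong Q/QR\cong M'/M'R.$$
These isomorphisms lift to bimodule maps $Q\to M$ and $Q\to M'$. The lifts are bijective, since all three modules are projective over $D$. So $M\cong M'$, which says that the two algebra maps into $D$ are conjugate.

We obtain a unit $\cF\in B\ot B$, with component $1$ in $B_0\ot B_0$, such that $\cF\Delta(\iota(x))\cF^{-1}=(\iota\ot\iota)\Delta(x)$ for $x\in K$. The units $v=(\eps\ot\id)\cF$ and $w=(\id\ot\eps)\cF$ centralize $\iota(K)$ and have counit $1$. Replacing $\cF$ by $(w^{-1}\ot v^{-1})\cF$, we may assume that $\cF$ is a twist. Then $K\subseteq H:=B^{\cF}$ is a pair, with $\Phi_K=1\ot1\ot1$.

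\textit{The obstruction.} Suppose that the pair is $(\theta,\CC)$-Frobenius. Then
$$N:=\Hom_K(H,\CC_+)\cong H_\theta\ot_K\CC_+\cong H\ot_K\CC_\delta$$
for a sign $\delta$. Now $\Hom_H(X_1^+,N)=\Hom_K(P_+^{\oplus4},\CC_+)\neq0$. Since the block of $X_1^+$ is a matrix algebra, $\Hom_K(\CC_\delta,P_+^{\oplus4})=\Hom_H(N,X_1^+)$ is nonzero too. So $\delta=-$.

On the other hand $\Hom_H(\CC,N)=\Hom_K(\CC_+,\CC_+)\neq0$, so $B_0\ot_K\CC_-$ contains the trivial module. This induced module has basis $x_1^mx_2^na^r\ot1$, with $0\leq m,r\leq3$ and $0\leq n\leq1$. The vectors killed by $x_1$ and $x_2$ are spanned by the $x_1^3x_2a^r\ot1$. On these $h$ acts as $-1$, a contradiction.
\end{proof}

Next, the word ``locally'' cannot be dropped from Theorems~\ref{th-antipode} and~\ref{th-sub}. In particular, Theorem~\ref{th-main}(2) covers subalgebras that have no antipode at all.

\begin{prop}\label{prop-global}
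Over a suitable Dedekind domain there is a strict pair $K\subseteq H$, of ranks $6$ and $54$, in which $K$ has no antipode.
\end{prop}
\begin{proof}
Let $k$ be the coordinate ring of a complex elliptic curve minus its origin, and let $I$ be an invertible $k$-module of order $3$. Finite $k$-modules are classified by rank and determinant. Let $V$ be the two-dimensional simple representation of $S_3$. Define a $\CC$-linear functor $F$ from complex representations of $S_3$ to finite $k$-modules by $F(\CC)=F(\mathrm{sgn})=k$ and $F(V)=k\oplus I$. Then $F(W)$ has rank $\dim W$ and determinant $I^{\ot[W:V]}$.

Both $F(V)\ot F(V)$ and $F(V\ot V)$ have determinant $I^{\ot4}\cong I$. So, by choosing them on simple objects, we obtain natural isomorphisms $F(W)\ot F(W')\cong F(W\ot W')$, which we take to be canonical when $W$ or $W'$ is trivial. The usual reconstruction \cite[Chapter 5]{EGNO} makes $K=\End_k(F)=k\times k\times\End_k(k\oplus I)$ a quasi-bialgebra, and $F$ a monoidal functor to $K$-lattices. Since $V$ is self-dual, so is the lattice $F(V)$. An antipode would therefore give $F(V)^*\cong F(V)$ over $k$. Taking determinants gives $I^*\cong I$, which is false.

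Let $G$ be the Heisenberg group of order $27$ extended by an involution that inverts one generator and fixes the other. This involution inverts a generator $\zeta$ of the centre of the Heisenberg group, and together they generate a copy of $S_3$. For a representation $W$ of $G$, the multiplicity $[W:V]$ is the dimension of the $e^{2\pi i/3}$-eigenspace of $\zeta$. That eigenspace is a sum of three-dimensional simple modules of the Heisenberg group. So $3$ divides $[W:V]$, and $F(W)$ is free.

Hence $F\circ\mathrm{Res}$ is isomorphic to $k\ot_\CC-$ as a functor. Thus $H=\End_k(F\circ\mathrm{Res})$ is a twist of $kG$, and is quasi-Hopf. The natural map $K\to H$ preserves $\Delta$, $\eps$ and $\Phi$. It is injective on fibres, because every simple $S_3$-module occurs in a restriction. So it splits over $k$, and we have a strict pair.
\end{proof}

The line bundle in Theorem~\ref{th-main} is needed even for $K=k$. Let $I$ be a nonfree invertible module over a ring of characteristic $2$, and let $H=k\oplus I$ with $I$ primitive and of square zero. Then $\Int H=I$, whereas $H\cong H^*$ as $H$-modules would force $\Int H\cong k$.

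Finally, $K$ must have some associator. Let $K\cong\CC^4$ be the diagonal subalgebra of $\CC S_3=\CC\times\CC\times M_2(\CC)$. Diagonalizing $\Delta(K)$ in each block of $\CC S_3\ot\CC S_3$ gives a twist $\cF$ with $\cF\Delta(K)\cF^{-1}\subseteq K\ot K$. Yet $(\CC S_3)^{\cF}$ is not free over $K$, since $4$ does not divide $6$.

\begin{thebibliography}{EGNO}
\begin{small}
\bibitem[AHT]{AHT} M. Alqady, D. He and D. Tubbenhauer, Presentations for categories of crystals, \texttt{arXiv:2606.02249}.
\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$, \textit{J. Algebra} \textbf{209} (1998), 658--691.
\bibitem[BC]{BC} D. Bulacu and S. Caenepeel, Integrals for (dual) quasi-Hopf algebras. Applications, \textit{J. Algebra} \textbf{266} (2003), 552--583.
\bibitem[CST]{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, Simple algebras and exact module categories, preprint, 2025.
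\bibitem[D]{D} V.G. Drinfel'd, Quasi-Hopf algebras, \textit{Leningrad Math. J.} \textbf{1} (1990), 1419--1457.
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \textit{Tensor Categories}, Math. Surveys Monogr. \textbf{205}, A.M.S., Providence, 2015.
\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, An analogue of Radford's $S^4$ formula for finite tensor categories, \texttt{math/0404504}.
\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories, \textit{Moscow Math. J.} \textbf{4} (2004), 627--654.
\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, \texttt{arXiv:2412.17681}.
\bibitem[FMS]{FMS} D. Fischman, S. Montgomery and H.-J. Schneider, Frobenius extensions of subalgebras of Hopf algebras, \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 4857--4895.
\bibitem[HN]{HN} F. Hausser and F. Nill, Integral theory for quasi-Hopf algebras, \texttt{math/9904164}.
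\bibitem[K]{K} L. Kadison, An approach to quasi-Hopf algebras via Frobenius coordinates, \texttt{math/0408244}.
\bibitem[KS]{KS} L. Kadison and A.A. Stolin, An approach to Hopf algebras via Frobenius coordinates II, \textit{J. Pure Appl. Algebra} \textbf{176} (2002), 127--152.
\bibitem[M]{M} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, \texttt{arXiv:2611.17732}.
\bibitem[N]{N} W.D. Nichols, Quotients of Hopf algebras, \textit{Comm. Algebra} \textbf{6} (1978), 1789--1800.
\bibitem[S1]{S1} P. Schauenburg, A quasi-Hopf algebra freeness theorem, \textit{Proc. Amer. Math. Soc.} \textbf{132} (2004), 965--972.
\bibitem[S2]{S2} P. Schauenburg, Two characterizations of finite quasi-Hopf algebras, \texttt{math/0207069}.
\bibitem[S3]{S3} P. Schauenburg, Quotients of finite quasi-Hopf algebras, \texttt{math/0204337}.
\bibitem[Sh]{Sh} K. Shimizu, The relative modular object and Frobenius extensions of finite Hopf algebras, \texttt{arXiv:1412.0211}.
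\bibitem[Sk]{Sk} S. Skryabin, Projectivity and freeness over comodule algebras, \texttt{math/0610657}.
\end{small}
\end{thebibliography}
\end{document}
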